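# Thomason's theorem for $(\infty,n)$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Gray-categories, with their categories of 2-cells read as spaces, model all $(\infty,2)$-categories. This continues the theorems of Thomason on categories and of Pavlov on 2-categories. We also prove that the sequence ends here: for $n\ge3$ there is an $(\infty,n)$-category that cannot be obtained from any finite-dimensional weak higher category by inverting the cells above dimension $n$. Along the way we show that the free $(\infty,2)$-category on a 2-computad has aspherical spaces of 2-morphisms.

**Contents**

1. Introduction
2. The nerve of a Gray-category and its properties
3. Free Gray-categories
4. Cell attachments
5. Nonexistence of models in higher dimensions
6. Main theorems

## 1. Introduction

Inverting all morphisms of a small category produces a space, and the whole homotopy theory of spaces arises in this way (Thomason [1980]). Inverting all 2-cells of a small 2-category produces an $(\infty,1)$-category, and again the whole homotopy theory is recovered (Pavlov [2022]). In both cases one extra dimension of noninvertible cells replaces infinitely many dimensions of invertible ones.

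Do $(n+1)$-categories model $(\infty,n)$-categories for every $n$? For strict $(n+1)$-categories the Eckmann–Hilton argument rules this out already at $n=2$ (Remark 5.1), so the question has to be asked for weak ones. We answer it for all $n$.

For $n=2$ we use Gray-categories, the semistrict form of tricategories. A Gray-category $C$ has a category $C(f,g)$ of 2-cells and 3-cells for every pair of parallel 1-cells. Replacing these categories by their nerves gives an $(\infty,2)$-category $\Phi C$.

**Theorem 1.1.** (Theorem 6.2.) Let $W$ be the class of Gray-functors that are Thomason weak equivalences on all categories $C(f,g)$ and become biequivalences after applying $\pi_0$ to these categories. Then $\Phi$ induces an equivalence of $\infty$-categories
$$\mathsf{Gray}[W^{-1}]\simeq \mathsf{Cat}_{(\infty,2)}.$$
Likewise, Gray monoids model all monoidal $(\infty,1)$-categories.

Let $\mathsf{Cat}_m\subset\mathsf{Cat}_{(\infty,m)}$ be the $\infty$-category of weak $m$-categories, and let $\tau_n:\mathsf{Cat}_m\to\mathsf{Cat}_{(\infty,n)}$ invert all cells above dimension $n$. We call a functor a *localization* if it exhibits its target as the $\infty$-categorical localization of its source at the morphisms that it inverts.

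**Theorem 1.2.** (Theorems 5.2 and 6.3.) The functor $\tau_n:\mathsf{Cat}_{n+1}\to\mathsf{Cat}_{(\infty,n)}$ is a localization if and only if $n\le2$. For every $n\ge3$ there is an $(\infty,n)$-category that is not equivalent to $\tau_nC$ for any weak $m$-category $C$ with $n<m<\infty$.

The threshold comes from configuration spaces. Configurations of points in the plane form aspherical spaces, which groupoids can record faithfully. Configurations of two points in $\mathbf R^n$ form a sphere $S^{n-1}$, which is not truncated if $n\ge3$. The positive result requires asphericity for arbitrary planar string diagrams in place of points.

**Theorem 1.3.** (Theorem 3.6.) The $(\infty,2)$-category freely generated by a 2-computad is presented by the free Gray-category on that computad. In particular, its spaces of 2-morphisms are aspherical.

Theorem 1.1 is an equivalence of homotopy theories, proved using a category of cofibrant objects. We do not construct a Quillen model structure on all of $\mathsf{Gray}$.

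### Previous work

The cases $n=0$ and $n=1$ of Theorem 1.2 follow from Thomason [1980] and Pavlov [2022]. Strict higher categories as models of *spaces* are studied by Ara–Maltsiniotis [2014] and Gagna [2018]. The preprint OpenAI [2026] constructs the corresponding model structures in all dimensions. Lack [2011] constructs a model structure on Gray-categories for the smaller class of triequivalences. Arakawa [2025] models monoidal $\infty$-categories by monoidal relative categories, which carry a chosen class of weak equivalences. Our Gray-categories carry no such extra data.

The closest precedent is the theorem of Fiedorowicz–Stelzer–Vogt [2013] that braided monoidal categories model $E_2$-spaces. This corresponds to $(\infty,2)$-categories with one object and one 1-morphism. They also model $E_n$-spaces by $n$-fold monoidal categories, which escape Theorem 1.2 because their interchange maps are not invertible. Proposition 4.6 is a variant of their homotopy colimit construction, which goes back to Thomason [1982].

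The cubical complexes in §3 are those of Squier–Otto–Kobayashi [1994] and Guba–Sapir [1997]. The permutohedral model of their path spaces is due to Ziemiański [2017]. Confluence of interchanges in string diagrams is studied by Delpeuch–Vicary [2022] and Forest–Mimram [2022]. Our asphericity proof adapts the method of Deligne [1972] and Salvetti [1987] to a partial action of the positive braid monoid. The obstruction in §5 is a form of the stabilization phenomenon of Baez–Dolan [1995].

### Prerequisites

We use the following topics freely.

- Gray-categories. See Gordon–Power–Street [1995] and Gurski [2013].
- Enriched $\infty$-categories and Segal objects. See Lurie [2009, §1] and Gepner–Haugseng [2015].
- Localizations of categories of cofibrant objects. See Cisinski [2019, Chapter 7].

We write $\mathsf S$ and $\mathsf{Cat}_\infty$ for the $\infty$-categories of spaces and of small $\infty$-categories. The homotopy type of the nerve of a category $A$ is denoted by $|A|$, and $\mathfrak S_j$ is the symmetric group.

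## 2. The nerve of a Gray-category and its properties

In this section we define $\Phi$ and describe some colimits that it preserves.

Recall the Gray tensor product $\otimes$ of 2-categories, in the version with invertible interchangers. It is a closed monoidal structure whose unit is terminal. The map $A\otimes B\to A\times B$ given by the projections is bijective on objects and an equivalence on hom-categories. The underlying category of $[1]^{\otimes k}$ is free on the edges of the $k$-cube, and there is exactly one 2-cell between any two parallel 1-cells.

**Definition 2.1.** A *Gray-category* is a small category enriched in $(2\mathsf{Cat},\otimes)$. A *Gray monoid* is a Gray-category with one object. The category of Gray-categories and strict enriched functors is denoted by $\mathsf{Gray}$.

For a 2-category $B$, let $\|B\|\in\mathsf{Cat}_\infty$ be obtained by taking nerves of hom-categories. This functor preserves coproducts and filtered colimits, and $\|A\otimes B\|\simeq\|A\|\times\|B\|$.

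**Definition 2.2.** Let $\mathsf{Seg}$ be the $\infty$-category of simplicial objects $X$ in $\mathsf{Cat}_\infty$ that satisfy the Segal condition and for which $X_0$ is a space. The *nerve* of a Gray-category $C$ is the object of $\mathsf{Seg}$ given by
$$(\mathcal NC)_q=\coprod_{x_0,\dots,x_q}\|C(x_0,x_1)\otimes\cdots\otimes C(x_{q-1},x_q)\|.$$
Inner faces compose, outer faces project, and degeneracies insert identities.

The $\infty$-category $\mathsf{Cat}_{(\infty,2)}$ is the reflective localization of $\mathsf{Seg}$ at the fully faithful and essentially surjective maps (Lurie [2009, §1.2]). We let $\Phi C$ be the reflection of $\mathcal NC$. The maps inverted by $\Phi$ then form the class $W$ of Theorem 1.1.

For an object $E$ of an enriching category, $\Sigma E$ denotes the enriched category with objects $0,1$ whose only nontrivial hom-object is $E$, from $0$ to $1$. Thus a category $A$ gives a Gray-category $\Sigma^2A$, and a map $\Sigma^2A\to C$ consists of parallel 1-cells $f,g$ and a functor $A\to C(f,g)$. We have $\mathcal N\Sigma^2A=\Sigma^2|A|$, which has the analogous universal property in $\mathsf{Seg}$.

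**Proposition 2.3.** The functor $\mathcal N$ preserves filtered colimits. Suppose $C$ is the free Gray-category on a directed graph whose edges $e$ are labeled by 2-categories $B_e$. Then $\mathcal NC$ is freely generated by the same graph with labels $\|B_e\|$.

*Proof.* Filtered colimits are computed on objects and hom-objects, which gives the first claim. In both settings, the hom-objects of a free enriched category are coproducts, over paths in the graph, of tensor products of labels. The functor $\|-\|$ preserves these expressions. ∎

**Proposition 2.4.** Let $C_\bullet\to C$ be an augmented simplicial Gray-category whose structure maps are identities on objects. Then $\mathcal NC_\bullet\to\mathcal NC$ is a colimit diagram in each of the following cases.

(a) Every $\|C_\bullet(x,y)\|\to\|C(x,y)\|$ is a colimit diagram in $\mathsf{Cat}_\infty$.

(b) The structure maps are also identities on 1-cells, and every $|C_\bullet(f,g)|\to|C(f,g)|$ is a colimit diagram in $\mathsf S$.

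*Proof.* Finite products commute with geometric realizations in $\mathsf{Cat}_\infty$, so in case (a) we have a levelwise colimit. In case (b), the same argument shows that the Segal spaces associated with $C_\bullet(x,y)\to C(x,y)$ form a levelwise colimit. Completion of Segal spaces is a left adjoint, so (a) applies. ∎

**Remark 2.5.** A commutative square with span $X\leftarrow Z\to Y$ and last corner $P$ determines the augmented *bar construction*
$$[q]\mapsto X\sqcup Z^{\sqcup q}\sqcup Y\longrightarrow P.$$
In a cocomplete $\infty$-category, this is a colimit diagram if and only if the square is a pushout. So if a functor preserves these coproducts, it sends the square to a pushout exactly when it sends the bar construction to a colimit diagram. We will apply this in undercategories.

## 3. Free Gray-categories

In this section we prove Theorem 1.3.

Recall that a *precubical set* is a presheaf on the category of cubes $\square^k$ and face maps. Precubical sets are monoidal, with $\square^k\otimes\square^l=\square^{k+l}$. Put $I=\square^1$, and let $G$ be the cocontinuous strong monoidal functor from precubical sets to $(2\mathsf{Cat},\otimes)$ with $G(I)=[1]$.

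**Definition 3.1.** For a nonempty finite set $U$, let $\Pi_U$ be the permutohedron whose faces are the ordered partitions of $U$. Let $\Pi_\emptyset$ be a point. Define a topological category $\mathbf P(\square^k)$ whose objects are the subsets of $\{1,\dots,k\}$. The morphism space from $U$ to $V$ is $\Pi_{V\setminus U}$ if $U\subset V$, and is empty otherwise. Composition is given by inclusions of faces. Extend $\mathbf P$ to all precubical sets by colimits.

For $k\ge1$, the category $\mathbf P(\square^k)$ is obtained from $\mathbf P(\partial\square^k)$ by freely attaching one cell $\Pi_{\{1,\dots,k\}}$ along its boundary. Hence the *path space* $\mathbf P(K)(u,v)$ is a CW complex. It has one cell, a product of permutohedra, for every chain of consecutive positive-dimensional cubes leading from $u$ to $v$.

**Proposition 3.2.** Regard $\mathbf P$ as a functor to $\mathsf{Cat}_\infty$.

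(a) It is the restriction of a cocontinuous functor on space-valued presheaves.

(b) There is a natural map $\mathbf P(K)\to\|G(K)\|$, which is an equivalence if all components of all path spaces of $K$ are aspherical.

*Proof.* The functor $\mathbf P$ sends the skeletal filtration of $K$ to a sequence of cell attachments between cofibrant topological categories. These are homotopy pushouts, so (a) follows by induction on skeleta.

For (b), consider the fundamental groupoid of a CW complex, with the vertices as objects. This construction preserves products, coproducts, sequential unions and pushouts along inclusions of subcomplexes. Cell attachments of enriched categories are built from these operations (Schwede–Shipley [2000, §6]). So applying it to path spaces gives a functor to 2-categories that preserves cell attachments. Its value on $\square^k$ is $[1]^{\otimes k}$, hence it is $G$. The required map is the 1-truncation on every path space. ∎

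**Definition 3.3.** A *2-computad* consists of a directed graph $\Gamma$, a set $S$, and parallel, possibly empty, paths $s^-,s^+$ in $\Gamma$ for each $s\in S$. Let $\mathbb A$ be the free category on $\Gamma$. Let $\mathbb A[S]$ be the Gray-category obtained by attaching one 2-cell $s^-\Rightarrow s^+$ for every $s\in S$.

Give $s$ the same endpoints as $s^\pm$. The *Squier complex* between two vertices of $\Gamma$ is the following precubical set. Its $k$-cubes are the composable words between these vertices, in the edges of $\Gamma$ and the elements of $S$, with exactly $k$ letters from $S$. Face maps replace a letter $s$ by $s^-$ or $s^+$.

Recall the following facts about the positive braid monoid $B_k^+$, with generators $\sigma_1,\dots,\sigma_{k-1}$ (Garside [1969], Deligne [1972]).

- It is cancellative and graded by length.
- Any two elements $\alpha,\beta$ have a least common right multiple $\alpha\vee\beta$, and similarly on the left.
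- For $T\subset\{1,\dots,k-1\}$, both least common multiples of $\{\sigma_i:i\in T\}$ equal the same element $\Delta_T$. Its left divisors are the positive lifts of the elements of the Young subgroup $\mathfrak S_T$.

**Proposition 3.4.** All components of all path spaces of a Squier complex are aspherical.

*Proof.* Fix two vertices and $k\ge1$. Let $P$ be the part of the path space formed by the chains of cubes of total dimension $k$. It is a union of components. Its set $V$ of vertices consists of sequences $x=(e_1,\dots,e_k)$ of consecutive edges.

*Step 1: a partial action of $B_k^+$ on $V$.* An edge is a word $e=psq$, where $s\in S$ and $p,q$ are paths in $\Gamma$. Call the length of $p$ the *offset* $a(e)$. Let $b(e)$ be the length of $s^+$, and let $\delta(e)$ be the length of $s^+$ minus the length of $s^-$.

Declare $\sigma_i$ to be *defined at $x$* if $a(e_i)+b(e_i)\le a(e_{i+1})$. Since $\mathbb A$ is free, there is then a unique square $psqtr$, with $s,t\in S$, such that
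$$e_i=psqt^-r,\qquad e_{i+1}=ps^+qtr.$$
Let $x\sigma_i$ be obtained by replacing these two edges with $ps^-qtr$ and $psqt^+r$. This exchange preserves the offset of $s$ and subtracts $\delta(e_i)$ from the offset of $t$.

If $\sigma_i,\dots,\sigma_{j-1}$ are all defined at $x$, the same factorization shows that $e_i,\dots,e_j$ is the path through a unique cube that applies its letters from left to right. Therefore the cells of $P$ are the pairs $(x,T)$ such that $\sigma_i$ is defined at $x$ for every $i\in T$. By the face structure of permutohedra, the faces of $(x,T)$ are the cells $(x\gamma,T')$. Here $T'\subset T$, and $\gamma$ is the positive lift of the shortest element of a coset in $\mathfrak S_T/\mathfrak S_{T'}$. In particular, $x\Delta_T$ is defined.

Distant generators commute, including their domains of definition. We claim that each of $x\sigma_i\sigma_{i+1}\sigma_i$ and $x\sigma_{i+1}\sigma_i\sigma_{i+1}$ is defined exactly when both $\sigma_i$ and $\sigma_{i+1}$ are defined at $x$. If both are defined, the resulting 3-cube shows that the two expressions are defined and equal. Conversely:

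- After $\sigma_i\sigma_{i+1}$, the offsets of the letters of $e_{i+1}$ and $e_{i+2}$ have both dropped by $\delta(e_i)$. So the final $\sigma_i$ is defined exactly when $\sigma_{i+1}$ is defined at $x$.
- After $\sigma_{i+1}\sigma_i$, the offsets of the letters of $e_i$ and $e_{i+1}$ are unchanged. So the final $\sigma_{i+1}$ is defined exactly when $\sigma_i$ is defined at $x$.

Thus $B_k^+$ acts partially on $V$. The set $D(x)$ of elements defined at $x$ is closed under left divisors.

*Step 2: $D(x)$ is closed under $\vee$.* Let $\alpha,\beta\in D(x)$ and $\mu=\alpha\vee\beta$. We induct on the length of $\mu$, for all $x$ at once. We may assume that $\alpha$ starts with $\sigma_i$ and $\beta$ starts with $\sigma_j$. By Step 1, $\Delta=\sigma_i\vee\sigma_j$ lies in $D(x)$.

Both $\alpha$ and $\Delta$ start with $\sigma_i$ and are left divisors of $\mu$. Cancelling $\sigma_i$ and applying induction at $x\sigma_i$ gives $\alpha\vee\Delta\in D(x)$. Similarly $\beta\vee\Delta\in D(x)$. Cancelling $\Delta$ from these two elements and applying induction at $x\Delta$ gives $\mu\in D(x)$.

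Let $\mathcal B$ be the category with objects $V$ and an arrow $x\to x\beta$ for every $\beta\in D(x)$. It is cancellative, and any two arrows with a common source extend to a commutative square. So its arrows admit a calculus of fractions. It follows that $|\mathcal B|$ is equivalent to the nerve of the groupoid $\mathcal B[\mathcal B^{-1}]$ (Dwyer–Kan [1980, §7]).

*Step 3: $P\simeq|\mathcal B|$.* For $x\in V$, let $P_x$ be the complex with a cell $(\beta,T)$ for every $\beta\in D(x)$ such that $(x\beta,T)$ is a cell of $P$. Its faces are the cells $(\beta\gamma,T')$, with $\gamma$ and $T'$ as in Step 1. By cancellation, every closed cell is an embedded polytope.

These complexes form a diagram on $\mathcal B^{\rm op}$ with colimit $P$. The cells of $P_x$ over a cell $(y,T)$ of $P$ are indexed by $\mathcal B(x,y)$. The diagram is therefore built from free cells, and $P$ is also its homotopy colimit. It remains to prove that each $P_x$ is contractible.

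The cell $(\beta,T)$ has a unique vertex of greatest length, namely $\beta\Delta_T$. Filter $P_x$ by this length. The bottom stage is the vertex $1$.

Let $1\ne\mu\in D(x)$, and let $R\ne\emptyset$ be the set of $i$ for which $\sigma_i$ is a right divisor of $\mu$. The cells with greatest vertex $\mu$ are the cells $(\mu\Delta_T^{-1},T)$ for $T\subset R$. All of them are present because $D(x)$ is closed under left divisors. They are precisely the faces containing $\mu$ of the polytope $(\mu\Delta_R^{-1},R)$.

A positive-dimensional polytope deformation retracts onto the union of the faces missing a given vertex. Hence each stage of the filtration deformation retracts onto the preceding one, and $P_x$ is contractible. ∎

**Remark 3.5.** If $\Gamma$ is a single vertex and $S$ has one element, then $P$ is the Salvetti complex of the braid group. In this case Proposition 3.4 is the asphericity of the configuration space of $k$ points in the plane.

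**Theorem 3.6.** For every 2-computad, $\mathcal N$ sends the pushout defining $\mathbb A[S]$ to a pushout in $\mathsf{Seg}$. Consequently $\Phi(\mathbb A[S])$ is the free $(\infty,2)$-category on the computad, and its spaces of 2-morphisms are aspherical.

*Proof.* Work first with categories enriched in precubical sets, with the vertices of $\Gamma$ as a fixed set of objects. Let $F$ denote the free construction. Consider the pushout $\mathbb K$ of
$$\mathbb A\leftarrow F(S\times\partial I)\to F(S\times I),$$
and let $\mathbb K_\bullet\to\mathbb K$ be its bar construction.

Forgetting face maps is a cocontinuous strong monoidal functor to graded sets. As a graded set, $I$ is the disjoint union of $\partial I$ and one element of degree 1. This has two consequences. First, the hom-objects of $\mathbb K$ are the Squier complexes. Second, the bar construction acquires an extra degeneracy in graded sets. So each $\mathbb K_\bullet(x,y)\to\mathbb K(x,y)$ is a colimit diagram of space-valued presheaves.

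Every $\mathbb K_q(x,y)$ is a coproduct of cubes, so its nonempty path spaces are contractible. By Propositions 3.2 and 3.4,
$$\|G\mathbb K_\bullet(x,y)\|\to\|G\mathbb K(x,y)\|$$
is a colimit diagram in $\mathsf{Cat}_\infty$. By Proposition 2.4(a), so is $\mathcal NG\mathbb K_\bullet\to\mathcal NG\mathbb K$.

Since $G$ is cocontinuous and strong monoidal, $G\mathbb K=\mathbb A[S]$ and $G\mathbb K_\bullet$ is the corresponding bar construction of Gray-categories. Its terms are coproducts of free Gray-categories on a fixed set of objects. These coproducts are preserved by $\mathcal N$, by Proposition 2.3. Remark 2.5 now gives the first claim.

By Proposition 2.3, $\mathcal N\mathbb A$ is free on $\Gamma$, which gives the second claim. Finally, the categories $\mathbb A[S](f,g)$ are the fundamental groupoids of the path spaces. ∎

## 4. Cell attachments

In this section we introduce cells that can create arbitrary spaces of 2-morphisms, and we show that $\mathcal N$ preserves their attachments.

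**Definition 4.1.** Let $\Lambda$ be the poset $\{0\to\top\leftarrow1\}$ and put $\partial\Lambda=\{0,1\}$. The *generating cells* are the following Gray-functors, where $A$ ranges over finite posets:

- type 0: $\emptyset\to1$;
- type 1: $\Sigma\emptyset\to\Sigma1$;
- type 2: $\Sigma^2\emptyset\to\Sigma^2A$;
- type 3: $\Sigma^2(A\times\partial\Lambda)\to\Sigma^2(A\times\Lambda)$.

A *relative cell complex* is a transfinite composition of cobase changes of generating cells. A Gray-category $C$ is *cellular* if $\emptyset\to C$ is a relative cell complex.

Fix a free category $\mathbb A$, and call a pair of parallel arrows of $\mathbb A$ a *color*. Let $C$ be a Gray-category with underlying category $\mathbb A$. Given a category $Y(c)$ for every color $c$, let $C[Y]$ be obtained from $C$ by attaching all $\Sigma^2Y(c)$ along $\Sigma^2\emptyset$. The underlying category functor has a right adjoint, so attachments of types 2 and 3 leave $\mathbb A$ unchanged.

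**Proposition 4.2.** There is a colored operad $E$ in $\mathsf{Cat}$ whose algebras are the Gray-categories under $C$ with underlying category $\mathbb A$. In particular,
$$C[Y](c)=\coprod_{j\ge0}\Big(\coprod_{c_1,\dots,c_j}E(c_1,\dots,c_j;c)\times Y(c_1)\times\cdots\times Y(c_j)\Big)\Big/\mathfrak S_j.$$
The group $\mathfrak S_j$ acts freely on the objects of $\coprod_{c_1,\dots,c_j}E(c_1,\dots,c_j;c)$.

*Proof.* Recall the explicit description of Gray-categories by cubical functors. A Gray-category with underlying category $\mathbb A$ consists of categories $C(c)$ equipped with:

- vertical composition functors and identity objects;
- whiskering functors;
- natural interchange isomorphisms.

In every axiom, each variable occurs exactly once on each side. These data therefore present an operad in $\mathsf{Cat}$. Adjoin $C$ as nullary operations, subject to the relations holding in $C$, to obtain $E$. Then $C[Y]$ is the free $E$-algebra on $Y$.

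The functor $\mathrm{Ob}:\mathsf{Cat}\to\mathsf{Set}$ preserves products and colimits. So $\mathrm{Ob}\,E$ is presented by the generators and relations on objects. It maps to the associative operad: send vertical composition to multiplication, whiskerings to the identity, and nullary operations to the unit. The symmetric groups act freely on the associative operad, and hence on $\mathrm{Ob}\,E$. ∎

**Remark 4.3.** By freeness, the nerve commutes with the quotients in Proposition 4.2, and they are homotopy quotients. Thus $|C[Y](c)|$ depends only on the spaces $|Y(c')|$, and it preserves geometric realizations in these spaces.

**Definition 4.4.** The Gray-category $C$ is *good* if $\mathcal N$ preserves the pushout defining $C[Y]$ for every family of categories $Y$.

**Proposition 4.5.** The Gray-category $\mathbb A$ is good. If $C$ is good, then so is every $C[Y]$. Goodness is preserved by filtered colimits with underlying category $\mathbb A$.

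*Proof.* Consider the comparison map from the pushout in $\mathsf{Seg}$ to $\mathcal N(\mathbb A[Y])$. By Theorem 3.6 it is an equivalence if all $Y(c)$ are sets. Both sides invert Thomason weak equivalences in $Y$, the target by Remark 4.3. Hence it is an equivalence if all $Y(c)$ are coproducts of weakly contractible categories.

Any category $Z$ has an augmented simplicial resolution by such categories:
$$Z_q=\coprod_{z_0\to\cdots\to z_q}Z_{/z_0}\longrightarrow Z.$$
In each degree of the nerve, its fibers are nerves of undercategories of $Z$. So $|Z_\bullet|\to|Z|$ is a colimit diagram.

Apply this resolution to every $Y(c)$. The source of the comparison map sends it to a colimit diagram because colimits commute with colimits. The target does so by Remark 4.3 and Proposition 2.4(b). Hence $\mathbb A$ is good.

The second claim follows from $C[Y][Y']=C[Y\sqcup Y']$ and the pasting law for pushouts. The third follows from Proposition 2.3. ∎

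**Proposition 4.6.** Suppose $C$ is good and $C'$ is obtained by attaching a cell of type 3. Then $\mathcal N$ preserves this pushout, and $C'$ is good.

*Proof.* The attaching map consists of a color $d$ and two functors $a_0,a_1:A\to C(d)$. For a category $X$ under $\partial\Lambda$, let $C\langle X\rangle$ be the pushout of $C$ along $\Sigma^2(A\times\partial\Lambda)\to\Sigma^2(A\times X)$. Then
$$C\langle\Lambda\rangle=C',\qquad C\langle\partial\Lambda\sqcup Y\rangle=C[A\times Y],$$
where $A\times Y$ is placed in color $d$.

*A coend formula.* Let $\mathcal J$ be the following category. Its objects are the finite sets $J=\{1,\dots,j\}$, $j\ge0$. A morphism $J\to J'$ is an injection together with a function from the complement of its image to $\{0,1\}$. Inserting the two distinguished objects of $X$ makes $J\mapsto X^J$ a covariant functor on $\mathcal J$.

Fix a color $c$ and put $M(J)=E(d,\dots,d;c)\times A^J$, with $j$ inputs of color $d$. This is contravariant on $\mathcal J$: a deleted input labeled $\varepsilon$, with coordinate $z\in A$, is filled by the nullary operation $a_\varepsilon(z)$. We have
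$$C\langle X\rangle(c)=\int^{J\in\mathcal J}M(J)\times X^J. \tag{1}$$
Indeed, $C\langle X\rangle$ is the reflexive coequalizer of $C[A\times(\partial\Lambda\sqcup X)]\rightrightarrows C[A\times X]$. Reflexive coequalizers of operadic algebras are computed on underlying categories, and expanding by Proposition 4.2 gives (1).

Let $h(X)$ be the homotopy coend of $|M(J)|\times|X|^J$. There is a natural map $h(X)\to|C\langle X\rangle(c)|$. We show that it is an equivalence in two cases.

*The case $X=\partial\Lambda\sqcup Y$.* Here
$$X^J=\coprod_j\mathcal J(\{1,\dots,j\},J)\times_{\mathfrak S_j}Y^j,$$
and $\mathfrak S_j$ acts freely on these sets of morphisms. So $h(X)$ is the coproduct of the homotopy orbits of $|M(\{1,\dots,j\})|\times|Y|^j$. This agrees with $|C[A\times Y](c)|$ by Remark 4.3.

*The case $X=\Lambda$.* Consider the functor $\mathcal J_{/J}\to\Lambda^J$ that assigns to a labeled injection the value $\top$ on its image and the given labels elsewhere. It is an equivalence, natural in $J$. It exhibits $\Lambda^J$ as the category obtained by turning all isomorphisms of $\mathcal J_{/J}$ into identities.

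The coend of $M(J)\times\mathcal J_{/J}$ is the Grothendieck construction $\int M$. By (1), $C'(c)$ is obtained from $\int M$ by turning into identities the arrows $(\sigma,\mathrm{id})$, where $\sigma$ is a permutation. By the freeness in Proposition 4.2, these arrows form a disjoint union of contractible groupoids. Hence $\int M\to C'(c)$ is an equivalence of categories.

The nerves of $\mathcal J_{/J}$ form a projectively cofibrant replacement of the nerves of $\Lambda^J$. Therefore $h(\Lambda)$ is the Bousfield–Kan homotopy colimit of the nerves of $M$. Its canonical map to $|\int M|$ is an equivalence by Thomason [1979, Theorem 1.2]. This proves the second case.

*Conclusion.* Let $X_q=\partial\Lambda\sqcup(\partial\Lambda)^{\sqcup q}\sqcup\Lambda$ be the bar construction of $\partial\Lambda\leftarrow\partial\Lambda\to\Lambda$, regarded under its first summand. Its realization is $|\Lambda|$, and $h$ preserves geometric realizations. By the two cases, $|C\langle X_\bullet\rangle(c)|\to|C'(c)|$ is a colimit diagram for every $c$. By Proposition 2.4(b), so is $\mathcal NC\langle X_\bullet\rangle\to\mathcal NC'$.

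Now $C\langle X_\bullet\rangle\to C'$ is the bar construction, under $\mathbb A$, of
$$C\leftarrow\mathbb A[A\times\partial\Lambda]\to\mathbb A[A\times\Lambda].$$
Since $C$ and $\mathbb A$ are good, $\mathcal N$ preserves the coproducts in it. Remark 2.5 proves the first claim.

Finally, $C'[Y]$ is obtained by attaching the same cell to the good Gray-category $C[Y]$. Applying the first claim to both attachments and pasting pushouts shows that $C'$ is good. ∎

**Theorem 4.7.** Let $C\to C'$ be a relative cell complex and $C\to D$ a Gray-functor, with $C$ and $D$ cellular. Then $\mathcal N$ preserves the pushout $C'\sqcup_CD$.

*Proof.* By pasting and Proposition 2.3, it suffices to show that $\mathcal N$ preserves the attachment of one generating cell to any cellular $C$.

Reorder the cells of $C$ so that those of types 0 and 1 come first. They form a free category $\mathbb A$. By Propositions 4.5 and 4.6 and transfinite induction, $\mathcal N$ preserves all subsequent attachments and $C$ is good. This also handles a new cell of type 2 or 3.

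A new cell of type 0 or 1 is attached already to $\mathbb A$, producing a free category $\mathbb A'$. That pushout is preserved by Proposition 2.3. The Gray-category $C\sqcup_{\mathbb A}\mathbb A'$ is obtained from $\mathbb A'$ by attaching the remaining cells of $C$. These attachments are preserved too, so its nerve is $\mathcal NC\sqcup_{\mathcal N\mathbb A}\mathcal N\mathbb A'$, as required. ∎

## 5. Nonexistence of models in higher dimensions

In this section we show that Theorem 1.1 fails for strict 3-categories and has no analogue for $n\ge3$.

We use the definitions of Gepner–Haugseng [2015, §6]. For a presentable cartesian closed $\infty$-category $V$, let $\mathsf{Cat}^n(V)$ be obtained by enriching $n$ times. Then $\mathsf{Cat}_{(\infty,m)}=\mathsf{Cat}^m(\mathsf S)$ and $\mathsf{Cat}_m=\mathsf{Cat}^m(\mathsf{Set})$. The functor $\tau_n$ is change of enrichment along the product-preserving left adjoint $|-|:\mathsf{Cat}_{(\infty,m-n)}\to\mathsf S$.

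We need two facts from that source. First, the maximal $\infty$-groupoid $\mathcal A^\simeq$ of a weak $k$-category $\mathcal A$ is a $k$-type. Second, the $n$-fold endomorphism object $\Omega^nC$ of a pointed $C\in\mathsf{Cat}^n(V)$ is an $E_n$-algebra in $V$, compatibly with change of enrichment. Every $E_n$-algebra $A$ arises in this way from an object $B^nA$ that has one object up to equivalence.

**Remark 5.1.** The following classical argument shows that strict 3-categories do not suffice for $n=2$. If $C$ is strict, then $C(\mathrm{id}_x,\mathrm{id}_x)$ is a strictly commutative monoid in $\mathsf{Cat}$. If its nerve is connected, that nerve is a product of Eilenberg–MacLane spaces, so its Hurewicz homomorphisms are injective. The Hurewicz homomorphism vanishes on $\pi_4(\Omega^2S^5)=\mathbf Z/2$. Hence $\Phi C\not\simeq B^2(\Omega^2S^5)$.

**Theorem 5.2.** Let $n\ge3$ and let $A$ be the free $E_n$-algebra in spaces on two points. There is no weak $m$-category $C$ with $n<m<\infty$ and $\tau_nC\simeq B^nA$.

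*Proof.* Suppose $C$ exists. Choose an object of $C$ and put $\mathcal A=\Omega^nC$. This is an $E_n$-monoidal weak $(m-n)$-category with $|\mathcal A|\simeq A$ as $E_n$-algebras. The natural map $\mathcal A^\simeq\to|\mathcal A|$ is a map of $E_n$-algebras and is surjective on components.

Choose objects $x,y\in\mathcal A$ over the components of the two generators. Applying binary operations to $(x,y)$ gives maps
$$S^{n-1}\simeq E_n(2)\longrightarrow\mathcal A^\simeq\longrightarrow A.$$
By the formula for a free algebra, the composite is the inclusion of the component in which each generator occurs once. Thus $S^{n-1}$ is a retract of a component of the $(m-n)$-type $\mathcal A^\simeq$. This is impossible, because $S^{n-1}$ has infinitely many nonzero homotopy groups for $n\ge3$ (Serre [1953]). ∎

## 6. Main theorems

In this section we deduce Theorems 1.1 and 1.2. We first give two criteria for weak equivalences.

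**Proposition 6.1.** Let $Z$ be a small category.

(a) Suppose $p:Z\to Z'$ has the right lifting property with respect to $\emptyset\to A$ and $A\times\partial\Lambda\to A\times\Lambda$ for all finite posets $A$. Then $p$ is a Thomason weak equivalence.

(b) Let $\psi:|Z|\to Y$ be surjective on components. Suppose that, for all functors $a_0,a_1:A\to Z$ from a finite poset, every homotopy $\psi|a_0|\simeq\psi|a_1|$ lifts, up to homotopy relative to its ends, to a homotopy $|a_0|\simeq|a_1|$. Then $\psi$ is an equivalence.

*Proof.* It suffices to solve, up to coherent homotopy, every lifting problem against $S^{j-1}\to D^j$ for $j\ge0$. We use Kan's $\mathrm{Ex}^\infty$ to represent maps on iterated subdivisions of $\partial\Delta^j\subset\Delta^j$. These subdivisions are nerves of finite posets $A\subset B$.

In (a), the problem is represented by $a:A\to Z$ and $b:B\to Z'$ with $pa=b|_A$. Lift $b$ to $b':B\to Z$. Then lift the constant homotopy $A\times\Lambda\to A\to Z'$ to a homotopy between $a$ and $b'|_A$. This solves the problem.

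In (b), the case $j=0$ holds by assumption. For $j\ge1$, the problem consists of a functor $a:A\to Z$ and a nullhomotopy of $\psi|a|$. We can move the endpoint of the nullhomotopy to $\psi(z)$ for some object $z$. Now apply the hypothesis to $a$ and the constant functor at $z$. ∎

Recall the approximation theorem of Waldhausen and Cisinski, in the following form (Cisinski [2019, §§7.5–7.6], dualized). Let $\mathcal C$ be a category of cofibrant objects and $\mathcal D$ a finitely cocomplete $\infty$-category. Suppose $F:\mathcal C\to\mathcal D$ satisfies these conditions:

1. It preserves the initial object and pushouts along cofibrations.
2. It inverts precisely the weak equivalences.
3. Every map $FC\to Y$ factors as $FC\to FC'\simeq Y$ for some morphism $C\to C'$.

Then $F$ is a localization.

**Theorem 6.2.** The functor $\Phi:\mathsf{Gray}\to\mathsf{Cat}_{(\infty,2)}$ is a localization. So is the functor $M\mapsto\|M\|$ from Gray monoids to monoidal $\infty$-categories.

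*Proof.* The small object argument functorially factors every Gray-functor as a relative cell complex followed by a map $p$ with the right lifting property against all generating cells. Such a map $p$ is surjective on objects and locally surjective on 1-cells. By Proposition 6.1(a), it is a Thomason weak equivalence on categories of 2-cells. Hence $p\in W$.

In particular, there is a functorial cellular replacement. It therefore suffices to prove the first claim for the full subcategory $\mathcal C$ of cellular Gray-categories.

Take the relative cell complexes as cofibrations in $\mathcal C$ and $W$ as weak equivalences. By Theorem 4.7, $\Phi$ preserves pushouts along cofibrations. Consequently acyclic cofibrations are stable under pushouts. Together with the factorization above, this makes $\mathcal C$ a category of cofibrant objects, and conditions 1 and 2 hold.

For condition 3, start with $C_0=C$ and a map $\psi:\mathcal NC_0\to Y$ to an $(\infty,2)$-category. Given $C_i$ and $\psi:\mathcal NC_i\to Y$, form $C_{i+1}$ by attaching the following cells:

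- an object for every equivalence class of objects of $Y$;
- a 1-cell $x\to y$ for all $x,y\in C_i$ and every equivalence class of objects of $Y(\psi x,\psi y)$;
- a cell of type 2, with $A$ a point, for all parallel $f,g$ in $C_i$ and every component of $Y(\psi f,\psi g)$;
- a cell of type 3 for all functors $a_0,a_1:A\to C_i(f,g)$ from a finite poset and every class of homotopies $\psi|a_0|\simeq\psi|a_1|$.

By Theorem 4.7, the indexing data extend $\psi$ to $\mathcal NC_{i+1}$. Put $C'=\operatorname{colim}_iC_i$. By Proposition 2.3 we obtain $\psi:\mathcal NC'\to Y$.

This map is essentially surjective on objects and on every hom-$\infty$-category. Every functor from a finite poset to $C'(f,g)$ factors through a finite stage. So Proposition 6.1(b) shows that each $|C'(f,g)|\to Y(\psi f,\psi g)$ is an equivalence. Thus $\Phi C'\simeq Y$, and the approximation theorem proves the first claim.

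Monoidal $\infty$-categories form the full subcategory of $\mathsf{Seg}$ on which $X_0$ is contractible. This subcategory is closed under pushouts, and its initial object is $\mathcal N1$. For the second claim, repeat the argument with $\mathcal N$ in place of $\Phi$, building cell complexes from $1$ with cells of types 1, 2 and 3 only. These complexes have one object and are cellular Gray-categories, so Theorem 4.7 applies to them. ∎

Recall the rectification theorem of Haugseng [2015]. Let $V$ be a left proper tractable biclosed monoidal model category satisfying the monoid axiom. Then change of enrichment is a localization from strict $V$-categories onto $\infty$-categories enriched in the underlying monoidal $\infty$-category of $V$.

**Theorem 6.3.** The functor $\tau_n:\mathsf{Cat}_{n+1}\to\mathsf{Cat}_{(\infty,n)}$ is a localization if and only if $n\le2$.

*Proof.* For $n\ge3$ it is not essentially surjective, by Theorem 5.2.

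For $n\le2$, consider the functors
$$\mathsf{Cat}\to\mathsf{Cat}_1,\qquad 2\mathsf{Cat}\to\mathsf{Cat}_2,\qquad\mathsf{Gray}\to\mathsf{Cat}_3.$$
They are localizations by Haugseng's theorem. We apply it successively to sets, to the canonical model structure on $\mathsf{Cat}$, and to the monoidal model structure on $(2\mathsf{Cat},\otimes)$ of Lack [2002, 2004]. In the last case the induced monoidal structure on $\mathsf{Cat}_2$ is cartesian, since $A\otimes B\to A\times B$ is a biequivalence.

The composites of these functors with $\tau_0,\tau_1,\tau_2$ are $|-|$, $\|-\|$ and $\Phi$, respectively. For the last one, both functors are change of enrichment along $\|-\|:2\mathsf{Cat}\to\mathsf{Cat}_\infty$. The three composites are localizations by Thomason [1980], Pavlov [2022] and Theorem 6.2. Finally, if $\gamma$ and $\tau\gamma$ are localizations, then so is $\tau$, by the universal property. ∎

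## References

[1953] J.-P. Serre. Cohomologie modulo 2 des complexes d'Eilenberg–MacLane. Comment. Math. Helv. 27.

[1969] F. A. Garside. The braid group and other groups. Quart. J. Math. 20.

[1972] P. Deligne. Les immeubles des groupes de tresses généralisés. Invent. Math. 17.

[1979] R. W. Thomason. Homotopy colimits in the category of small categories. Math. Proc. Cambridge Philos. Soc. 85.

[1980] W. G. Dwyer, D. M. Kan. Calculating simplicial localizations. J. Pure Appl. Algebra 18.

[1980] R. W. Thomason. Cat as a closed model category. Cah. Topol. Géom. Différ. 21.

[1982] R. W. Thomason. First quadrant spectral sequences in algebraic K-theory via homotopy colimits. Comm. Algebra 10.

[1987] M. Salvetti. Topology of the complement of real hyperplanes in $\mathbf C^N$. Invent. Math. 88.

[1994] C. Squier, F. Otto, Y. Kobayashi. A finiteness condition for rewriting systems. Theoret. Comput. Sci. 131.

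[1995] J. Baez, J. Dolan. Higher-dimensional algebra and topological quantum field theory. J. Math. Phys. 36.

[1995] R. Gordon, A. J. Power, R. Street. Coherence for tricategories. Mem. Amer. Math. Soc. 117.

[1997] V. Guba, M. Sapir. Diagram groups. Mem. Amer. Math. Soc. 130.

[2000] S. Schwede, B. Shipley. Algebras and modules in monoidal model categories. Proc. London Math. Soc. 80.

[2002] S. Lack. A Quillen model structure for 2-categories. K-Theory 26.

[2004] S. Lack. A Quillen model structure for bicategories. K-Theory 33.

[2009] J. Lurie. $(\infty,2)$-categories and the Goodwillie calculus I. arXiv:0905.0462.

[2011] S. Lack. A Quillen model structure for Gray-categories. J. K-Theory 8.

[2013] Z. Fiedorowicz, M. Stelzer, R. M. Vogt. Homotopy colimits of algebras over Cat-operads and iterated loop spaces. Adv. Math. 248.

[2013] N. Gurski. Coherence in three-dimensional category theory. Cambridge University Press.

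[2014] D. Ara, G. Maltsiniotis. Vers une structure de catégorie de modèles à la Thomason sur la catégorie des $n$-catégories strictes. Adv. Math. 259.

[2015] D. Gepner, R. Haugseng. Enriched $\infty$-categories via non-symmetric $\infty$-operads. Adv. Math. 279.

[2015] R. Haugseng. Rectification of enriched $\infty$-categories. Algebr. Geom. Topol. 15.

[2017] K. Ziemiański. Spaces of directed paths on pre-cubical sets. Appl. Algebra Engrg. Comm. Comput. 28.

[2018] A. Gagna. Strict $n$-categories and augmented directed complexes model homotopy types. Adv. Math. 331.

[2019] D.-C. Cisinski. Higher categories and homotopical algebra. Cambridge University Press.

[2022] A. Delpeuch, J. Vicary. Normalization for planar string diagrams and a quadratic equivalence algorithm. Log. Methods Comput. Sci. 18.

[2022] S. Forest, S. Mimram. Rewriting in Gray categories with applications to coherence. Math. Structures Comput. Sci. 32.

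[2022] D. Pavlov. The enriched Thomason model structure on 2-categories. arXiv:2208.02954.

[2025] K. Arakawa. Monoidal relative categories model monoidal $\infty$-categories. arXiv:2504.20606.

[2026] OpenAI. Thomason model structures in every strict higher dimension. Preprint, github.com/openai/math.
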